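\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pclass}{\mathrm{P}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\SharpP}{\#\Pclass}
\newcommand{\LR}{\mathrm{LogRank}}
\newcommand{\LRone}{\mathrm{LogRank}^{+}}
\newcommand{\Pearson}{\mathrm{Pearson}}
\newcommand{\Fisher}{\mathrm{Fisher}}
\newcommand{\PM}{\#\mathrm{PM}}
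\DeclareMathOperator{\Tie}{Tie}
\DeclareMathOperator{\Tail}{Tail}

\title{The Complexity of Exact $p$-Values\\ for the Log-Rank, Pearson, and Fisher Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permutational log-rank test compares two groups of survival times by ranking the observed group labels among all possible labelings. Vandin, Papoutsaki, Raphael, and Upfal gave an approximation scheme for its $p$-value and left open whether the exact value can be computed in polynomial time. We prove that computing it is $\SharpP$-complete, for both the one-sided and the two-sided test, although the input consists only of two bit strings. We also prove $\SharpP$-completeness for Pearson's exact chi-square test and for Fisher's exact test, already on tables with two rows and with all counts written in unary. The reductions build on a recent construction of Ai for Proportional Approval Voting, in which unit fractions with small denominators give a polynomial-size instance exponential numerical resolution. We use such fractions to make the labelings tied with the observed one encode perfect matchings, and we recover the ties from $p$-values. It follows that significance at a given level cannot be decided in the polynomial hierarchy unless the hierarchy collapses.
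\end{abstract}

\section{Introduction}
\label{sec:introduction}

A permutation test asks how unusual the observed division of subjects into two groups is among all divisions with the same group sizes. Its exact $p$-value is the fraction of divisions whose test statistic is at least as extreme as the observed one. For survival data, the standard statistic is the log-rank statistic~\cite{mantel1966,peto1972}. Whenever a death is observed, it records whether the subject belongs to the first group, and subtracts the share of the first group among the subjects still at risk. For categorical data, the standard choices are Pearson's chi-square statistic and, in Fisher's test, the probability of the table itself~\cite{freeman1951,agresti1992}.

Exact $p$-values matter when asymptotic formulas are unreliable. This happens for sparse tables~\cite{agresti1992}. It also happens in genomic survival studies, where one group is often much smaller than the other and the relevant $p$-values are tiny~\cite{vandin2015}.

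The number of divisions is exponential, but this alone does not make a test hard. If the statistic is a sum of small integer scores, as in the rank-sum test, its entire distribution can be computed in polynomial time~\cite{pagano1983}. The log-rank statistic also depends only on ranks. Its terms, however, are fractions whose denominators are the numbers of subjects at risk.

\begin{example}
\label{ex:intro}
Four subjects leave a study in the order $4,3,2,1$, so that $i$ subjects are at risk when subject $i$ leaves. Subjects $4$ and $2$ die, and the other two are censored. The table gives the log-rank statistic $V$ for every first group $X$ of size two.
\[
\begin{array}{c|cccccc}
X&\{1,2\}&\{1,3\}&\{1,4\}&\{2,3\}&\{2,4\}&\{3,4\}\\ \hline
V(X)&-1/2&-1&0&0&1&1/2
\end{array}
\]
If $X=\{3,4\}$ is observed, the two-sided $p$-value is $4/6$. If subject $3$ also dies, the six values become $-7/6$, $-2/3$, $-1/3$, $1/3$, $2/3$, $7/6$, and the $p$-value drops to $2/6$.
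\end{example}

Vandin, Papoutsaki, Raphael, and Upfal~\cite{vandin2015} give a fully polynomial approximation scheme for this $p$-value. They point out that no polynomial-time algorithm is known for the exact value. We show that none exists unless $\SharpP\subseteq\FP$, and we prove the same for the two classical exact tests on contingency tables. There are two obstacles. First, the data contain no large numbers in which a knapsack instance could be written. Second, a $p$-value counts every labeling in a tail, including labelings that ignore the intended structure of a reduction.

\subsection{Our Results}

The input is the raw data, with one record per subject. Each $p$-value is a count divided by a known binomial coefficient, and our classifications refer to that count.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
Test & Data & Complexity\\
\midrule
Log-rank, two-sided & censored times, no ties & $\SharpP$-complete\\
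Log-rank, one-sided & censored times, no ties & $\SharpP$-complete\\
Pearson's chi-square & $2\times k$ table & $\SharpP$-complete\\
Fisher & $2\times k$ table & $\SharpP$-complete\\
\bottomrule
\end{tabular}
\end{table}

Completeness is under polynomial-time Turing reductions. For the log-rank test, two $p$-values suffice to count the perfect matchings of a bipartite graph, and both may be required to lie below any fixed positive level. The number of deaths and the number of columns must be allowed to grow. If they are fixed, the subjects fall into boundedly many interchangeable classes, and enumeration takes polynomial time.

Our starting point is an idea of Ai~\cite{ai2026}. To prove hardness results for Proportional Approval Voting, Ai pads a ballot so that one further approval is worth exactly $1/q$, and repeats the ballot to obtain a numerator. The Chinese remainder theorem then combines coprime denominators into an exponentially fine objective. Risk sets and table columns can play the role of these ballots. A subject who moves past a death with $q$ subjects at risk changes the log-rank statistic by $1/q$. A single entry in a column of total $q$ contributes $1/q$ to the variable part of Pearson's statistic.

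In an optimization problem, large weights can keep the padding in place. In a permutation test, the padding subjects are relabeled along with all others. We therefore work with exact ties, where divisibility takes over the role of large weights. For the log-rank test, additional deaths with private prime denominators confine every tied labeling to prescribed blocks. For Pearson's test, auxiliary columns realize an exponentially precise threshold and are then removed by interpolation. For Fisher's test, unique factorization replaces partial fractions.

\subsection{Related Work}
\label{sec:related}

The closest work is that of Vandin et al.~\cite{vandin2015}. Their algorithm approximates the permutational log-rank $p$-value within a factor $1+\varepsilon$ in time polynomial in the sample size and $1/\varepsilon$. Corollary~\ref{cor:precision} shows that the dependence on $1/\varepsilon$ cannot be made polylogarithmic unless $\SharpP\subseteq\FP$. They also discuss a conditional version of the test, which fixes the composition of the risk sets and has a quadratic-time exact algorithm. Our result concerns the permutational version.

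Pagano and Tritchler~\cite{pagano1983} compute permutation distributions by Fourier methods, and Mehta and Patel~\cite{mehta1983} give the network algorithm for Fisher's test. Agresti~\cite{agresti1992} surveys such methods. On the hardness side, Droz~\cite{droz2018} observes that the permutation test for a correlation coefficient is $\SharpP$-hard, by a reduction from counting knapsack solutions. That reduction writes the knapsack weights into the measurements. It does not apply to ranks or to unary counts, and we know of no earlier hardness proof for the problems studied here.

Counting contingency tables with given margins is a different problem. It is $\SharpP$-complete for two rows and binary margins~\cite{dyer1997}, and Panova~\cite{panova2026} recently proved $\SharpP$-completeness for unary margins when both dimensions grow. With two rows and unary margins, dynamic programming counts the tables in polynomial time. The hardness in our theorems thus comes from the order that the statistic places on the tables.

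Besides Ai's construction, we use several known devices. Wojtczak~\cite{wojtczak2018} encodes constraints by prime denominators to prove strong NP-hardness of rational subset sum, and Lemma~\ref{lem:matching} is an encoding of this kind. Representing a set by a product of primes is the classical reduction to subset product~\cite{garey1979}. Recovering a count by interpolation, or from its residues modulo small primes, goes back to Valiant~\cite{valiant1979permanent,valiant1979enumeration}. Brightwell and Winkler~\cite{brightwell1991} use a separate instance for each prime, as we do.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $[n]$ stands for $\{1,\ldots,n\}$. We use the survival model of Vandin et al.~\cite{vandin2015}, with the subjects listed from the latest observed time to the earliest. All times are distinct, so the subjects at risk at the time of subject $e$ are exactly those in $[e]$.

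\begin{definition}
\label{def:survival}
A survival data set is a triple $(n,E,X)$ with $E,X\subseteq[n]$, given by two $n$-bit strings. The subjects in $E$ die, the others are censored, and $X$ is the first group. For $Y\subseteq[n]$, put
\[
R_Y(e)=|Y\cap[e]|,\qquad S(Y)=\sum_{e\in E}\frac{R_Y(e)}{e},\qquad V(Y)=|Y\cap E|-S(Y).
\]
The number $V(Y)$ is the log-rank statistic of $Y$.
\end{definition}

The function $S$ is additive over disjoint sets, and $V([n]\setminus Y)=-V(Y)$.

\begin{definition}
\label{def:logrank}
For a survival data set, define
\begin{align*}
\LR(n,E,X)&=\#\{Y\subseteq[n]:\ |Y|=|X|,\ |V(Y)|\ge|V(X)|\},\\
\LRone(n,E,X)&=\#\{Y\subseteq[n]:\ |Y|=|X|,\ V(Y)\ge V(X)\}.
\end{align*}
Division by $\binom{n}{|X|}$ gives the two-sided and the one-sided $p$-value.
\end{definition}

\begin{definition}
\label{def:table}
A $2\times k$ table is a pair $(m,x)$, written in unary, of positive column totals $m=(m_1,\ldots,m_k)$ and first-row entries $0\le x_j\le m_j$. We set $N=\sum_jm_j$ and $r=\sum_jx_j$, and require $0<r<N$. Let $\mathcal T(m,r)$ be the set of integer vectors $y$ with $0\le y_j\le m_j$ and $\sum_jy_j=r$. For such a vector, put
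\[
w(y)=\prod_{j}\binom{m_j}{y_j},\qquad Q(y)=\sum_{j}\frac{y_j^2}{m_j}.
\]
\end{definition}

Exactly $w(y)$ of the $\binom Nr$ ways to assign $r$ subjects to the first row produce $y$. Pearson's statistic equals $\frac{N^2}{r(N-r)}\bigl(Q(y)-r^2/N\bigr)$, so it orders $\mathcal T(m,r)$ in the same way as $Q$.

\begin{definition}
\label{def:tabletests}
For a $2\times k$ table, define
\[
\Pearson(m,x)=\sum_{\substack{y\in\mathcal T(m,r)\\ Q(y)\ge Q(x)}}w(y),
\qquad
\Fisher(m,x)=\sum_{\substack{y\in\mathcal T(m,r)\\ w(y)\le w(x)}}w(y).
\]
Division by $\binom Nr$ gives the exact $p$-values of the two tests.
\end{definition}

Appendix~\ref{app:complexity} recalls the complexity notions that we use. We also need two arithmetic facts.

\begin{lemma}
\label{lem:isolate}
Let $\sum_{i=1}^t\delta_i/d_i=0$, with integers $\delta_i$ and positive integers $d_i$. If a prime $P$ divides $d_1$ and no other $d_i$, then $P$ divides $\delta_1$.
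\end{lemma}
\begin{proof}
Multiplying by $d_1\cdots d_t$ shows that $\delta_1d_2\cdots d_t$ is a multiple of $d_1$, and hence of $P$.
\end{proof}

Linnik's theorem states that there are absolute constants $C_1,C_2$ such that, for coprime $a$ and $b\ge1$, some prime congruent to $a$ modulo $b$ is at most $C_1b^{C_2}$~\cite[Chapter~18]{iwaniec2004}.

\begin{lemma}
\label{lem:primes}
Given coprime pairs $(a_i,b_i)$ for $i\in[t]$ and a positive integer $T$, all in unary, one can find in polynomial time distinct primes $P_1,\ldots,P_t>T$ of polynomial magnitude with $P_i\equiv a_i\pmod{b_i}$.
\end{lemma}
\begin{proof}
Let $\rho$ be the least prime above $\max(T+t,b_1,\ldots,b_t)$. By Bertrand's postulate it has polynomial magnitude. The conditions $P_i\equiv a_i\pmod{b_i}$ and $P_i\equiv T+i\pmod\rho$ define a residue class coprime to $b_i\rho$. Linnik's theorem bounds its least prime polynomially, so exhaustive search finds it. The second congruence gives $P_i\ge T+i$ and makes the primes distinct.
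\end{proof}

\section{Complexity of the Log-Rank Test}
\label{sec:logrank}

\begin{theorem}
\label{thm:logrank}
The functions $\LR$ and $\LRone$ are $\SharpP$-complete. For every fixed $\alpha>0$, they remain hard on data sets whose $p$-value is at most $\alpha$.
\end{theorem}

\begin{proposition}
\label{prop:upper}
The functions $\LR$, $\LRone$, $\Pearson$, and $\Fisher$ lie in $\SharpP$.
\end{proposition}
\begin{proof}
Each function counts the sets of subjects that have the observed size and satisfy one inequality. The numbers $n!\,V(Y)$, $N!\,Q(y)$, and $w(y)$ are integers of polynomial bit length and are computable in polynomial time. The inequality can therefore be checked exactly.
\end{proof}

All our lower bounds start from the following problem, which is $\SharpP$-complete by Valiant's theorem~\cite{valiant1979permanent}.

\begin{definition}
\label{def:pm}
Let $G$ be a simple bipartite graph with sides $U,U'$ of equal size $\nu$ and with a set $F$ of $k$ edges. Then $\PM(G)$ is the number of perfect matchings of $G$.
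\end{definition}

A perfect matching can be found in polynomial time if there is one. We may therefore assume that a perfect matching $M_0$ is known and that $F\ne M_0$. In particular, $k>\nu\ge2$. The matching $M_0$ will supply the observed data.

Assign distinct primes $\pi_v>\nu+2$ of polynomial magnitude to the vertices. For an edge $f=uv$ with $u\in U$ and $v\in U'$, put
\begin{equation}
\label{eq:omega}
\omega_f=\frac{2}{\pi_u}+\frac1{\pi_v}=\frac{a_f}{b_f},\qquad a_f=\pi_u+2\pi_v,\qquad b_f=\pi_u\pi_v.
\end{equation}
All these primes are at least $5$. Hence $a_f$ is odd and coprime to $b_f$, and we have $a_f<b_f$ and $b_f\ge35$. The odd numerator will be needed in Section~\ref{sec:pearson}. Write $B=\max_fb_f$ and $\Omega=\sum_{f\in M_0}\omega_f$.

\begin{lemma}
\label{lem:matching}
A set $D\subseteq F$ satisfies $\sum_{f\in D}\omega_f=\Omega$ if and only if it is a perfect matching.
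\end{lemma}
\begin{proof}
We have
\[
\sum_{f\in D}\omega_f-\Omega=\sum_{u\in U}\frac{2(\deg_D(u)-1)}{\pi_u}+\sum_{v\in U'}\frac{\deg_D(v)-1}{\pi_v}.
\]
This vanishes for a perfect matching. If it vanishes, Lemma~\ref{lem:isolate} shows that $\pi_v$ divides $\deg_D(v)-1$ for every vertex $v$ on either side. Since $|\deg_D(v)-1|<\pi_v$, every degree is one.
\end{proof}

\subsection{Reduction from \texorpdfstring{$\PM$}{\#PM}}
\label{sec:reduction}

For a data set with $X\cap E=\varnothing$, define
\[
\Tie(n,E,X)=\#\{Y\subseteq[n]\setminus E:\ |Y|=|X|,\ S(Y)=S(X)\}.
\]
We will make this number a known multiple of $\PM(G)$ and then express it through two $p$-values. The first step applies to any bounded linear equation with distinct denominators, so we state it in that generality.

\begin{theorem}
\label{thm:compiler}
Let $d_1,\ldots,d_t$ be distinct positive integers, let $h_1,\ldots,h_t$ be positive integers with sum $h$, and let $z^0$ be an integer vector with $0\le z_i^0\le h_i$. Suppose that all are given in unary. Denote by $\mathcal Z$ the set of integer vectors $z$ with
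\[
0\le z_i\le h_i\quad(i\in[t]),\qquad \sum_{i=1}^t\frac{z_i}{d_i}=\sum_{i=1}^t\frac{z^0_i}{d_i}.
\]
One can compute, in polynomial time, disjoint nonempty sets $E,X$ of polynomially bounded positive integers and integers $g_i\ge h_i$ with the following properties.
\begin{enumerate}
\item We have $|X|=h$, $\max X<\max E$, and
\begin{equation}
\label{eq:small}
(h+|E|)\sum_{e\in E}\frac1e<\frac12.
\end{equation}
\item For every $n\ge\max E$,
\begin{equation}
\label{eq:ties}
\Tie(n,E,X)=\sum_{z\in\mathcal Z}\ \prod_{i=1}^t\binom{g_i}{z_i}\binom{g_i}{h_i-z_i}.
\end{equation}
\end{enumerate}
\end{theorem}

Variable $z_i$ is represented by a block of consecutive subjects that contains three deaths. The central death has a risk set of size proportional to $d_i$, and $z_i$ is the number of first-group subjects of the block who are at risk then. The two outer deaths act as walls. The position of each wall has a prime factor shared with no other death, so no tied labeling can move subjects across it.

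Use Lemma~\ref{lem:primes} to choose $2t$ distinct primes $P_i^-,P_i^+$, all larger than $\max(h,4t,d_1,\ldots,d_t)$. Let $\Pi=\max_iP_i^-P_i^+$, and let $K$ be the least power of two with
\begin{equation}
\label{eq:K}
K>2(4t+1)\Pi\qquad\text{and}\qquad K\ge12t(h+3t).
\end{equation}
The center of block $i$ is $c_i=Kd_i$. The next lemma places its walls at equal distances from the center.

\begin{lemma}
\label{lem:walls}
For every $i\in[t]$, one can find an integer $\gamma_i$ with $\Pi<\gamma_i<K/2$ such that, among the $2t$ chosen primes, $c_i-\gamma_i$ is divisible only by $P_i^-$ and $c_i+\gamma_i$ is divisible only by $P_i^+$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem, the conditions
\[
\gamma\equiv c_i\pmod{P_i^-},\qquad \gamma\equiv-c_i\pmod{P_i^+}
\]
define an arithmetic progression with difference $P_i^-P_i^+\le\Pi$. Take $4t$ consecutive terms of it in the interval $(\Pi,(4t+1)\Pi]$. Each of the other $2t-2$ chosen primes exceeds $4t$ and is coprime to the difference. It therefore divides $c_i-\gamma$ for at most one of these terms, and $c_i+\gamma$ for at most one. At most $4t-4$ terms are excluded in this way. Let $\gamma_i$ be any remaining term. By \eqref{eq:K}, it is less than $K/2$.

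The chosen primes are odd and larger than $d_i$, so none divides $2c_i$. Hence neither $P_i^-$ nor $P_i^+$ divides both $c_i-\gamma_i$ and $c_i+\gamma_i$.
\end{proof}

The deaths are
\[
E=\{c_i-\gamma_i,\ c_i,\ c_i+\gamma_i:\ i\in[t]\}.
\]
The two sides of block $i$ are the sets of censored subjects
\[
I_i^-=\{c_i-\gamma_i+1,\ldots,c_i-1\},\qquad I_i^+=\{c_i+1,\ldots,c_i+\gamma_i-1\}.
\]
Each side has $g_i=\gamma_i-1\ge h$ elements. For every $i$, the group $X$ contains the first $z_i^0$ elements of $I_i^-$ and the first $h_i-z_i^0$ elements of $I_i^+$. It contains no other subjects.

\begin{proof}[Proof of Theorem~\ref{thm:compiler}]
Distinct centers differ by at least $K$, and $\gamma_i<K/2$. The intervals $[c_i-\gamma_i,c_i+\gamma_i]$ are therefore disjoint, and all their elements exceed $K/2$. This gives $|E|=3t$ and $\sum_{e\in E}1/e<6t/K$, so \eqref{eq:K} implies \eqref{eq:small}. The other assertions of the first property hold by construction, and all parameters have polynomial magnitude.

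Let $Y\subseteq[n]\setminus E$ have size $h$, and write $\delta_e=R_Y(e)-R_X(e)$. Then $|\delta_e|\le h$ and
\[
S(Y)-S(X)=\sum_{e\in E}\frac{\delta_e}{e}.
\]
Suppose that this sum is zero. No chosen prime divides a center, so by Lemma~\ref{lem:walls} each wall has a chosen prime factor that divides no other element of $E$. That prime exceeds $h$. Lemma~\ref{lem:isolate} now gives $\delta_e=0$ at every wall $e$. Consequently, $Y$ has exactly $h_i$ elements in $I_i^-\cup I_i^+$ for every $i$. These account for all $h$ elements of $Y$.

Now take any $Y$ consisting of $h_i$ elements of $I_i^-\cup I_i^+$ for every $i$, and put $z_i=|Y\cap I_i^-|$. Then $\delta_e=0$ at the walls and $\delta_{c_i}=z_i-z_i^0$. Thus
\[
S(Y)-S(X)=\frac1K\sum_{i=1}^t\frac{z_i-z_i^0}{d_i},
\]
which vanishes exactly when $z\in\mathcal Z$. The number of sets $Y$ with a given vector $z$ is the product in \eqref{eq:ties}.
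\end{proof}

Theorem~\ref{thm:compiler} provides variables that range over intervals, whereas an edge must be taken entirely or not at all. We obtain this behavior by splitting $\omega_f$ into two fractions that share a new prime.

\begin{example}
\label{ex:split}
For $\pi_u=5$ and $\pi_v=7$, the prime $59$ gives
\[
\omega_{uv}=\frac{19}{35}=\frac1{35\cdot59}+\frac{32}{59}.
\]
Take $y\in\{0,1\}$ copies of $1/(35\cdot59)$ and $z\in\{0,\ldots,32\}$ copies of $1/59$. The factor $59$ cancels from the denominator of the total only for $(y,z)=(0,0)$ and $(y,z)=(1,32)$.
\end{example}

\begin{lemma}
\label{lem:split}
One can compute distinct primes $q_f>B$ of polynomial magnitude and integers $1\le h_f<q_f$ such that the solutions of
\begin{equation}
\label{eq:split}
\sum_{f\in F}\left(\frac{y_f}{b_fq_f}+\frac{z_f}{q_f}\right)=\Omega,\qquad y_f\in\{0,1\},\quad z_f\in\{0,\ldots,h_f\},
\end{equation}
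correspond bijectively to the perfect matchings of $G$. The solution for a matching $M$ has $(y_f,z_f)=(1,h_f)$ for $f\in M$ and $(y_f,z_f)=(0,0)$ otherwise.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:primes}, choose distinct primes $q_f>B$ with $a_fq_f\equiv1\pmod{b_f}$. Put $h_f=(a_fq_f-1)/b_f$. This is a positive integer, and it is less than $q_f$ because $a_f<b_f$. Moreover,
\[
\frac1{b_fq_f}+\frac{h_f}{q_f}=\omega_f.
\]
By Lemma~\ref{lem:matching}, every perfect matching gives a solution.

In any solution, the term of edge $f$ is $(y_f+b_fz_f)/(b_fq_f)$. The prime $q_f$ divides neither the denominator of another edge term nor that of $\Omega$. By Lemma~\ref{lem:isolate}, it divides $y_f+b_fz_f$. For each value of $y_f$, this determines $z_f$ modulo $q_f$. Since $1+b_fh_f=a_fq_f$ and $0\le z_f\le h_f<q_f$, the pair $(y_f,z_f)$ is $(0,0)$ or $(1,h_f)$. Each edge thus contributes $0$ or $\omega_f$. By Lemma~\ref{lem:matching}, the contributing edges form a perfect matching.
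\end{proof}

It remains to extract ties from $p$-values. The two tails at $S(X)$ overlap exactly in the ties. We reach one tail by placing no deaths in the first group, and the other by placing all deaths there.

\begin{lemma}
\label{lem:twoqueries}
Let $E\subseteq[n]$ be nonempty, let $X\subseteq[n]\setminus E$ have size $h$, and assume \eqref{eq:small}. Then
\begin{align*}
\Tie(n,E,X)&=\LR(n,E,X)+\LR(n,E,X\cup E)-\binom nh\\
&=\LRone(n,E,[n]\setminus X)+\LRone(n,E,X\cup E)-\binom{n-|E|}{h}.
\end{align*}
\end{lemma}
\begin{proof}
Let $A^{\ge}$ and $A^{\le}$ count the $h$-element sets $Y\subseteq[n]\setminus E$ with $S(Y)\ge S(X)$ and with $S(Y)\le S(X)$, respectively. Then
\begin{equation}
\label{eq:overlap}
\Tie(n,E,X)=A^{\ge}+A^{\le}-\binom{n-|E|}{h}.
\end{equation}
By \eqref{eq:small}, every set $Y$ of size at most $h+|E|$ satisfies $0\le S(Y)<1/2$.

First consider sets $Y$ of size $h$. If $Y$ meets $E$, then $V(Y)>1/2>|V(X)|$. Otherwise, $V(Y)=-S(Y)\le0$. Hence
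\[
\LR(n,E,X)=\binom nh-\binom{n-|E|}{h}+A^{\ge}.
\]
Also, exactly $A^{\ge}$ of these sets have $V(Y)\le V(X)$. Complementation negates $V$, so $\LRone(n,E,[n]\setminus X)=A^{\ge}$.

Next consider sets $Y$ of size $h+|E|$. We have $V(X\cup E)>|E|-1/2\ge1/2$. If $Y$ omits an element of $E$, then $-1/2<V(Y)\le|E|-1$, so neither test counts $Y$. If $Y=Y'\cup E$ with $Y'\cap E=\varnothing$, then $V(Y)=|E|-S(E)-S(Y')>0$. Both tests count this set exactly when $S(Y')\le S(X)$. Thus
\[
\LR(n,E,X\cup E)=\LRone(n,E,X\cup E)=A^{\le}.
\]
Substituting into \eqref{eq:overlap} proves both identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logrank}]
Membership is Proposition~\ref{prop:upper}. For hardness, apply Theorem~\ref{thm:compiler} to equation \eqref{eq:split}. Its $t=2k$ denominators $b_fq_f$ and $q_f$ are distinct, and the corresponding upper bounds are $1$ and $h_f$. Let $z^0$ be the solution given by $M_0$.

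By Lemma~\ref{lem:split}, there are $\PM(G)$ solutions, and every coordinate of every solution equals zero or its upper bound. In both cases, the $i$th factor in \eqref{eq:ties} is $\binom{g_i}{h_i}$. Therefore
\[
\Tie(n,E,X)=\PM(G)\prod_{i=1}^{t}\binom{g_i}{h_i}.
\]
The product is positive and known. By Lemma~\ref{lem:twoqueries}, two values of $\LR$, or two values of $\LRone$, determine $\PM(G)$.

For the last assertion, take $n=\lceil1/\alpha\rceil(h+|E|)\max E$. Since $X$ is nonempty and $\max X<\max E$, we have $S(X)>0$. All queried data sets therefore have a nonzero statistic, and it is positive in the one-sided queries. So every counted labeling also has a nonzero statistic, which requires each of its two groups to meet $[\max E]$. In every query, one group has size at most $h+|E|$. A uniformly random set of that size meets $[\max E]$ with probability at most $(h+|E|)\max E/n\le\alpha$.
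\end{proof}

\section{Complexity of Pearson's Test}
\label{sec:pearson}

\begin{theorem}
\label{thm:pearson}
The function $\Pearson$ is $\SharpP$-complete.
\end{theorem}

Pearson's test uses only one tail, so we cannot obtain the ties as an overlap. Instead, we subtract the tails at two consecutive possible values of $Q$. For rational $\tau$, write
\[
\Tail(m,r,\tau)=\sum_{\substack{y\in\mathcal T(m,r)\\Q(y)\ge\tau}}w(y).
\]
The oracle returns this quantity only when $\tau$ is attained by a table with the given margins. The next lemma allows $\tau$ to be attained on unrelated columns.

\begin{lemma}
\label{lem:remove}
Let $m$ be a nonempty list of column totals. Let $m'$ be another such list, let $r\ge1$, and let $x'\in\mathcal T(m',r)$ satisfy $Q(x')=\tau$. Given these data in unary, one can compute $\Tail(m,r,\tau)$ in polynomial time with $r+1$ queries to $\Pearson$.
\end{lemma}
\begin{proof}
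For a list $m$ of column totals, define the formal sum
\[
\Gamma_m=\prod_j\ \sum_{i=0}^{m_j}\binom{m_j}{i}\xi^i\zeta^{\,i^2/m_j}.
\]
For an integer $c\ge0$, let $\Phi(c)$ be the sum of the coefficients of the monomials $\xi^r\zeta^\sigma$ with $\sigma\ge\tau$ in $\Gamma_m\Gamma_{m'}^{\,c}$. This is the tail at $\tau$ for the columns $m$ followed by $c$ copies of $m'$. In particular, $\Phi(0)=\Tail(m,r,\tau)$.

Since $\xi$ divides $\Gamma_{m'}-1$, we have
\[
\Gamma_{m'}^{\,c}\equiv\sum_{i=0}^r\binom ci(\Gamma_{m'}-1)^i\pmod{\xi^{r+1}}.
\]
Hence $\Phi$ agrees on all $c\ge0$ with a polynomial of degree at most $r$. For $c\ge1$, place $x'$ in the first copy of $m'$ and zeros in the rest of the first row. This table has row total $r$ and statistic $Q=\tau$, so the oracle returns $\Phi(c)$. Interpolating from $c=1,\ldots,r+1$ gives $\Phi(0)$.
\end{proof}

To attain a threshold whose denominator is exponentially large, we adapt Ai's Chinese remainder decomposition~\cite[Lemma~3.7]{ai2026}. The additional requirement here is that the entries have a prescribed total.

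\begin{example}
\label{ex:threshold}
We have $71/35=3/5+3/7+1$. Take three columns of total $5$ and three of total $7$, each with first-row entry one. For any $r>6$, a further column with total $(r-6)^2$ and entry $r-6$ contributes exactly one. The resulting table has row total $r$ and $Q=71/35$.
\end{example}

\begin{lemma}
\label{lem:threshold}
Let $q_1,\ldots,q_s$ be distinct primes with product $L$, where $s\ge1$. Let $\tau\in\frac1L\mathbb Z$ and $r\in\mathbb Z$ satisfy
\begin{equation}
\label{eq:budget}
\tau\ge s,\qquad r\ge\tau+\sum_{j=1}^s\left(\frac{q_j}4+15\right).
\end{equation}
In time polynomial in $r$, one can construct column totals $m'$ in unary and a vector $x'\in\mathcal T(m',r)$ with $Q(x')=\tau$.
\end{lemma}
\begin{proof}
Choose $\alpha_j\in\{0,\ldots,q_j-1\}$ with $\alpha_jL/q_j\equiv\tau L\pmod{q_j}$. By the Chinese remainder theorem, $\beta=\tau-\sum_j\alpha_j/q_j$ is an integer. Since $\tau\ge s$, we have $1\le\beta\le\tau$.

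For every $j$, take $\lfloor\alpha_j/16\rfloor$ columns with total $q_j$ and entry $4$. These occur only if $q_j>16$, so the entry is admissible. Take also $\alpha_j\bmod16$ columns with total $q_j$ and entry $1$. Together they contribute $\alpha_j/q_j$ to $Q$ and at most $q_j/4+15$ to the row total. Next add $\beta-1$ columns with total $1$ and entry $1$. By \eqref{eq:budget}, the row total is now $r-u$ for some $u\ge1$. A last column with total $u^2$ and entry $u$ brings the row total to $r$ and the value of $Q$ to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pearson}]
Membership is Proposition~\ref{prop:upper}. For hardness, keep the notation of \eqref{eq:omega} and fix a prime $\ell>B^2$ of polynomial magnitude. We will compute $\PM(G)$ modulo $\ell$. Doing so for $\nu$ distinct primes determines $\PM(G)$, because their product exceeds $\nu^\nu\ge\nu!$.

Put $s=k+2\nu$. By Lemma~\ref{lem:primes}, choose distinct primes $P_f>16sB$ with $P_fb_f\equiv-1\pmod\ell$. Edge $f$ receives a column of total $m_f=P_fb_f$ and two distinguished entries
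\[
x_f^0=\frac{P_f-a_f}2,\qquad x_f^1=\frac{P_f+a_f}2.
\]
These are integers with $P_f/4\le x_f^0<x_f^1<P_f$. They satisfy
\begin{equation}
\label{eq:twoentries}
x_f^1\equiv-x_f^0\pmod{P_f},\qquad \frac{(x_f^1)^2-(x_f^0)^2}{m_f}=\omega_f.
\end{equation}
For $D\subseteq F$, let $x^D$ have entry $x_f^1$ for $f\in D$ and entry $x_f^0$ otherwise. Every perfect matching $M$ has the same value
\[
A=\sum_{f\in M}a_f=\sum_{u\in U}\pi_u+2\sum_{v\in U'}\pi_v,
\]
and $A<\nu B$. Hence all the vectors $x^M$ have row total $r=A+\sum_fx_f^0$. By \eqref{eq:twoentries} and Lemma~\ref{lem:matching}, they also share the value $\tau_0=Q(x^{M_0})$.

We claim that no other $y\in\mathcal T(m,r)$ has $Q(y)=\tau_0$. The prime $P_f$ divides only the column total $m_f$, so Lemma~\ref{lem:isolate} gives $y_f^2\equiv(x_f^0)^2\pmod{P_f}$. Thus $y_f$ is congruent to $x_f^0$ or $x_f^1$. As $y_f\ge0$, either $y_f\in\{x_f^0,x_f^1\}$ or $y_f\ge x_f^0+P_f$. All differences $y_f-x_f^0$ are therefore nonnegative. Their sum is $A$, which is less than every $P_f$, so the second alternative never occurs. Hence $y=x^D$ for some $D$. By \eqref{eq:twoentries} and Lemma~\ref{lem:matching}, $D$ is a perfect matching.

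Let $L$ be the product of the $s$ primes $P_f$ and $\pi_v$. All values of $Q$ on $\mathcal T(m,r)$ are multiples of $1/L$. With $\tau=\tau_0+1/L$, the claim gives
\begin{equation}
\label{eq:pearson-ties}
\Tail(m,r,\tau_0)-\Tail(m,r,\tau)=\sum_Mw(x^M),
\end{equation}
where $M$ ranges over the perfect matchings. The first tail equals $\Pearson(m,x^{M_0})$. Lemmas~\ref{lem:threshold} and~\ref{lem:remove} compute the second, once we verify \eqref{eq:budget}.

Any single column gives $\tau\ge(P_f/4)^2/m_f\ge P_f/(16B)>s$. For the other inequality, put $\Sigma=\sum_fP_f$. Since $b_f\ge35$ and $a_f,\pi_v<B$, we have
\[
r\ge\frac\Sigma2-\frac{kB}2,\qquad \tau\le\frac{\Sigma}{35}+1,\qquad
\sum_{q\mid L}\left(\frac q4+15\right)\le\frac\Sigma4+\frac{\nu B}2+15s,
\]
where $q$ runs over primes. The two upper bounds together fall short of the lower bound on $r$ by at least
\[
\frac\Sigma5-\frac{sB}2-15s-1\ \ge\ \frac\Sigma5-sB\ >\ 0.
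\]
This proves \eqref{eq:budget}.

Finally, divide \eqref{eq:pearson-ties} by the known number $\prod_f\binom{m_f}{x_f^0}$. The quotient is
\begin{equation}
\label{eq:quotient}
\sum_M\ \prod_{f\in M}\ \prod_{i=x_f^0+1}^{x_f^1}\frac{m_f+1-i}{i}.
\end{equation}
Each index $i$ satisfies $2i=P_f+j$ for some $|j|\le a_f$. Thus $2b_fi\equiv b_fj-1\pmod\ell$. Since $0<|b_fj-1|<\ell$, no denominator $i$ is divisible by $\ell$. As $m_f\equiv-1\pmod\ell$, every fraction in \eqref{eq:quotient} is congruent to $-1$. Each edge contributes an odd number $a_f$ of fractions, so \eqref{eq:quotient} is congruent to $(-1)^\nu\,\PM(G)$ modulo $\ell$. All column totals, and the number of queries, are polynomially bounded.
\end{proof}

\section{Complexity of Fisher's Test}
\label{sec:fisher}

\begin{theorem}
\label{thm:fisher}
The function $\Fisher$ is $\SharpP$-complete.
\end{theorem}

Fisher's test orders tables by a product, so vertex primes can appear as factors of the column totals. We choose these totals so that, modulo a prime, only first rows of zeros and ones are visible. Complementing such a row reverses the order and gives access to the opposite tail.

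\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
Membership is Proposition~\ref{prop:upper}. As in the preceding proof, it suffices to compute $\PM(G)$ modulo each of $\nu$ distinct primes $\ell>k$ of polynomial magnitude. Fix one of them. By Lemma~\ref{lem:primes}, assign to the vertices new distinct primes $\pi_v\equiv1\pmod\ell$. Give edge $f=uv$ a column of total $m_f=\pi_u\pi_v$.

For $0\le i<\ell$, the number $i!$ is invertible modulo $\ell$, so $\binom{m_f}{i}\equiv\binom1i\pmod\ell$. Consider a first row $y$ of total less than $\ell$. If some entry is at least two, then $w(y)\equiv0\pmod\ell$. Otherwise, $y$ is the indicator vector $\mathbf 1_D$ of a set $D\subseteq F$, and
\[
w(\mathbf 1_D)=\prod_{f\in D}m_f\equiv1\pmod\ell.
\]
Both $\nu$ and $k-\nu$ are positive and less than $\ell$. Moreover, $w(\mathbf 1_D)\,w(\mathbf 1_{F\setminus D})$ does not depend on $D$. It follows that, modulo $\ell$,
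\begin{align*}
\Fisher(m,\mathbf 1_{M_0})&\equiv\#\{D:\ |D|=\nu,\ w(\mathbf 1_D)\le w(\mathbf 1_{M_0})\},\\
\Fisher(m,\mathbf 1_{F\setminus M_0})&\equiv\#\{D:\ |D|=\nu,\ w(\mathbf 1_D)\ge w(\mathbf 1_{M_0})\}.
\end{align*}
Now $w(\mathbf 1_D)=\prod_v\pi_v^{\deg_D(v)}$. By unique factorization, this equals $w(\mathbf 1_{M_0})$ exactly when $D$ is a perfect matching. Therefore
\[
\PM(G)\equiv\Fisher(m,\mathbf 1_{M_0})+\Fisher(m,\mathbf 1_{F\setminus M_0})-\binom k\nu\pmod\ell.\qedhere
\]
\end{proof}

We close with two consequences that apply to all four $p$-values.

\begin{corollary}
\label{cor:significance}
Given a data set and a rational level $\alpha$ in binary, deciding whether the exact $p$-value is at most $\alpha$ is $\PP$-complete under Turing reductions. The problem is not in $\PH$ unless $\PH$ collapses.
\end{corollary}
\begin{proof}
The problem compares a $\SharpP$ function with a polynomial-time computable bound, so it lies in $\PP$. Binary search over $\alpha$ recovers the count. By Theorems~\ref{thm:logrank}, \ref{thm:pearson}, and~\ref{thm:fisher}, an oracle for the problem therefore decides every language in $\Pclass^{\SharpP}$. This class contains $\PP$, and it contains $\PH$ by Toda's theorem~\cite{toda1991}. If the problem were in $\Sigma_j^{\Pclass}$, then $\PH$ would be contained in $\Delta_{j+1}^{\Pclass}$.
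\end{proof}

\begin{corollary}
\label{cor:precision}
Unless $\SharpP\subseteq\FP$, none of the four $p$-values can be approximated with additive or relative error $\varepsilon$ in time polynomial in the sample size and $\log(1/\varepsilon)$.
\end{corollary}
\begin{proof}
A $p$-value is at most one, so a relative guarantee implies an additive one. With $n$ subjects, the $p$-value is a multiple of the reciprocal of a known binomial coefficient, which is at most $2^n$. An approximation with $\varepsilon=2^{-n-2}$ can therefore be rounded to the exact value.
\end{proof}

These corollaries concern exponentially fine precision. They are consistent with Monte Carlo estimation and with the approximation scheme of~\cite{vandin2015}.

\section{Conclusion}
\label{sec:conclusion}

Computing the exact $p$-value is $\SharpP$-complete for the permutational log-rank test, and for the tests of Pearson and Fisher on tables with two rows. No large input numbers are involved. The statistics create the necessary precision themselves, from the sizes of risk sets and columns.

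Each proof identifies the labelings tied with the observed one by divisibility, and then separates these ties from the rest of the tail. Two questions remain open. Our log-rank reduction uses censoring to choose its denominators, so it does not cover uncensored data, where every denominator from $1$ to $n$ is present. Also, Corollary~\ref{cor:significance} takes the level as part of the input, and we do not know the complexity of deciding significance at a fixed level such as $0.05$.

\appendix
\section{Complexity Background}
\label{app:complexity}

An integer is written in unary if its encoding has length proportional to its value. Listing the subjects of a study one by one amounts to writing all counts in unary. A number has polynomial magnitude if its value, and not only its bit length, is bounded by a polynomial in the input length.

The class $\FP$ consists of the functions computable in polynomial time. A function is in $\SharpP$ if it counts the strings of a given polynomial length that pass a polynomial-time test depending on the input.

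\begin{definition}
A Turing reduction from $f$ to $g$ is a polynomial-time algorithm for $f$ that may request values of $g$. A function is $\SharpP$-complete if it lies in $\SharpP$ and every function in $\SharpP$ has a Turing reduction to it.
\end{definition}

A $\SharpP$-complete function is in $\FP$ only if $\SharpP\subseteq\FP$, which would imply $\Pclass=\mathrm{NP}$. A language is in $\PP$ if membership can be expressed as $f(x)\ge t(x)$ with $f\in\SharpP$ and $t\in\FP$. This class is closed under complement.

The levels of the polynomial hierarchy are defined by $\Sigma_0^{\Pclass}=\Pclass$, $\Sigma_{j+1}^{\Pclass}=\mathrm{NP}^{\Sigma_j^{\Pclass}}$, and $\Delta_{j+1}^{\Pclass}=\Pclass^{\Sigma_j^{\Pclass}}$. Their union is $\PH$, and the hierarchy collapses if $\PH$ equals one of its levels. Toda's theorem~\cite{toda1991} states that $\PH\subseteq\Pclass^{\SharpP}$.

\end{document}
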